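# Electromagnetic potentials from finitely many Schrödinger measurements: Lipschitz stability and a sharp Gevrey threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover a stationary magnetic potential and a complex electric potential in the Schrödinger equation from ⌈n/2⌉+1 partial Neumann measurements on an arbitrary time interval (0,T). The estimate is two-sided Lipschitz, and the number of measurements is optimal. No structural condition is imposed on the difference of the coefficients. If the magnetic potential is known, one measurement suffices. We assume that the Dirichlet input is of Gevrey class 2 in time near t=0, or that the coefficients are known near the boundary. The index 2 is sharp: for every s>2 we construct two different smooth potentials that give the same measurement, with a nowhere vanishing initial state and a Dirichlet input of Gevrey class s.

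## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded smooth domain, and let $T>0$. For $A:\Omega\to\mathbb R^n$ and $\rho:\Omega\to\mathbb C$, put
$$H=-(\nabla+iA)^2+\rho=-\Delta-2iA\cdot\nabla+V,\qquad V=\rho+|A|^2-i\operatorname{div}A .$$
We consider the problem
$$i\partial_tu=Hu\ \text{ in }\Omega\times(0,T),\qquad u=g\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0. \tag{1}$$

Fix a real $d\in C^4(\overline\Omega)$ with $\nabla d\neq0$ and $D^2d\ge2I$ on $\overline\Omega$, and set
$$\Gamma_0=\{x\in\partial\Omega:\partial_\nu d>0\},\qquad \Sigma_0=\Gamma_0\times(0,T).$$
One example is $d=|x-x_0|^2$ with $x_0\notin\overline\Omega$. Another is $d=ce^{\lambda\beta}$, with $c,\lambda$ large and $\beta$ any pseudoconvex weight of [HKSY].

Given inputs $(u_0^k,g^k)$, $1\le k\le m$, let $u_j^k$ solve (1) with coefficients $(A_j,\rho_j)$, $j=1,2$. We want to estimate the difference of the coefficients by
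$$\mathcal D=\sum_{k=1}^m\|\partial_\nu\partial_t(u_1^k-u_2^k)\|_{L^2(\Sigma_0)} .$$

### 1.1 Previous results

Baudouin and Puel [BP] proved Lipschitz stability from one measurement for $A=0$, real $\rho$, and real or purely imaginary $u_0$. They apply the Bukhgeim–Klibanov method [BK] after the reflection $u(-t)=\pm\overline{u(t)}$. This reflection is unavailable for complex $\rho$ or stationary $A\ne0$.

For those cases, the best stability results I know are due to Huang, Kian, Soccorsi and Yamamoto [HKSY]. They obtain $L^2$ Lipschitz estimates in three situations (I quote the arXiv version).

* Their Theorem 1.1 recovers a complex $\rho$ from one measurement, provided that
$$\big|\operatorname{Im}\big(\overline{(\rho_1-\rho_2)}\,\nabla(\rho_1-\rho_2)\big)\big|\le M|\rho_1-\rho_2|^2. \tag{2}$$
* Their Theorem 1.2 recovers $(A,\operatorname{div}A,\rho)$ from $n+1$ measurements, provided that $|\nabla F|\le C|F|$ for each of $F=\rho_1-\rho_2$, $A_1-A_2$ and $\operatorname{div}(A_1-A_2)$.
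* Their Theorem 1.3 recovers $(A,\operatorname{div}A)$ from $n+1$ measurements, provided that $\rho$ and $|A|$ are known.

In the second result the differences are also assumed to vanish on $\partial\Omega$, so Gronwall's lemma already forces them to vanish identically. Pointwise conditions of the same type are imposed in the later work [HKS] on coupled systems.

Imanuvilov and Yamamoto [IY2] proved uniqueness and logarithmic stability from an arbitrary part of the boundary for sources of the form $R(t)f(x)$. This does not cover the general coefficient problem, where $R$ also depends on $x$. In one dimension they obtained uniqueness results by transformation operators [IY3]. The classical operator of that kind requires a homogeneous boundary condition at the observed endpoint, which is not imposed here.

### 1.2 New results

For $f=(a,b)$ with values in $\mathbb R^n\times\mathbb C$, put $B_fu=-2ia\cdot\nabla u+bu$. Then
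$$H_1-H_2=B_f,\qquad f=(A_1-A_2,\;V_1-V_2). \tag{3}$$
Fix a real-linear subspace $\mathcal E\subset\mathbb R^n\times\mathbb C$ in which $f$ takes its values. Taking the whole space imposes no restriction. Taking $\mathcal E=\{0\}\times\mathbb C$ means that $A$ is known.

Fix an integer $N$ with $2N>n/2+3$. If $\mathcal E\subset\{0\}\times\mathbb C$, then $2N>n/2+2$ suffices; for $n\le3$ this allows $N=2$, the coefficient regularity of [HKSY]. Let
$$u_0^k\in H^{2N}(\Omega),\qquad g^k\in C^{N+1}([0,T];H^{2N}(\partial\Omega)).$$
Fix $M>0$. We call $(A,\rho)$ *admissible* if $\|A\|_{W^{2N-1,\infty}}+\|\rho\|_{W^{2N-2,\infty}}\le M$ and the compatibility conditions
$$H^ju_0^k=(i\partial_t)^jg^k(0)\ \text{ on }\partial\Omega,\qquad 0\le j<N,\quad 1\le k\le m, \tag{4}$$
hold. The initial states are *nondegenerate* if, for some $c_0>0$,
$$\sum_k|-2ia\cdot\nabla u_0^k(x)+bu_0^k(x)|^2\ge c_0(|a|^2+|b|^2),\qquad x\in\overline\Omega,\ (a,b)\in\mathcal E. \tag{5}$$

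A function $w$ on a compact interval is of Gevrey class $G^s$ if $\sup\|w^{(j)}\|\le C^{j+1}(j!)^s$ for all $j$.

**Theorem 1.** *Assume (5) and one of the following.*

* **(G)** *For some $T_0\in(0,T]$, each $g^k:[0,T_0]\to H^{2N}(\partial\Omega)$ is of class $G^2$.*
* **(S)** *Only differences $f$ supported in a fixed compact set $\Omega_0\subset\Omega$ are considered.*

*Then there is $C>0$ such that, for any two admissible pairs whose difference (3) is $\mathcal E$-valued,*
$$C^{-1}\mathcal D\le\|A_1-A_2\|_{H^1(\Omega)}+\|V_1-V_2\|_{H^1(\Omega)}\le C\mathcal D. \tag{6}$$
*In particular, $\|A_1-A_2\|_{H^1}+\|\rho_1-\rho_2\|_{L^2}\le C'\mathcal D$.*

The last assertion follows from $\rho_1-\rho_2=b-(A_1+A_2)\cdot a+i\operatorname{div}a$. The theorem has two main cases.

**One measurement for a complex potential.** If $A$ is known, (5) holds with $m=1$ for every $u_0$ without zeros in $\overline\Omega$. Under (G) or (S) we obtain $\|\rho_1-\rho_2\|_{H^1}\asymp\mathcal D$, without condition (2).

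**Both potentials.** Let $\mathcal E=\mathbb R^n\times\mathbb C$ and $m=\lceil n/2\rceil+1$. With the convention $x_{n+1}=0$, take
$$u_0^k=x_{2k-1}+ix_{2k}\quad(k<m),\qquad u_0^m=1 .$$
If the left side of (5) vanishes, then $b=0$, and then $a=0$ because $a$ is real. So (5) holds by compactness. Given a smooth reference pair $(A_0,\rho_0)$ with operator $H_0$, take
$$g^k(t)=\sum_{j<N}\frac{(-it)^j}{j!}H_0^ju_0^k\Big|_{\partial\Omega}.$$
Then (G) holds. Condition (4) holds whenever $A-A_0$ and $\rho-\rho_0$ vanish on $\partial\Omega$ together with their derivatives up to orders $2N-3$ and $2N-4$, respectively.

This number of measurements cannot be reduced.

**Proposition 2.** *Let $\mathcal E=\mathbb R^n\times\mathbb C$, $N\ge3$ and $m\le\lceil n/2\rceil$. Suppose that the $u_0^k$ are smooth and that some admissible pair has norm less than $M$. Then no estimate*
$$\|A_1-A_2\|_{L^2}+\|\operatorname{div}(A_1-A_2)\|_{L^2}+\|\rho_1-\rho_2\|_{L^2}\le C\mathcal D$$
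*holds for all admissible pairs, even if $\Gamma_0$ is replaced by $\partial\Omega$.*

Unlike [HKSY], hypothesis (G) asks for more than finite smoothness of $g$. This is unavoidable once (2) is dropped.

**Theorem 3.** *Let $s>2$ and $T>0$. Let $\Omega=\{1<|x|<2\}$ if $n\ge2$, and $\Omega=(1,2)$ if $n=1$. Take $d=|x|^2$, so that $\Gamma_0$ is the outer boundary, and take $A_1=A_2=0$. There exist*

* *potentials $\rho_1\neq\rho_2$ in $C^\infty(\overline\Omega;\mathbb C)$ that agree to infinite order on $\partial\Omega$,*
* *an initial state $u_0\in C^\infty(\overline\Omega)$ without zeros, and*
* *an input $g$ of class $G^s$ in $t$, independent of $x$ on each boundary component,*

*such that the solutions $u_1,u_2$ of (1) are smooth on $\overline\Omega\times[0,T]$ and satisfy $\partial_\nu u_1=\partial_\nu u_2$ on $\Sigma_0$.*

Thus inputs of class $G^2$ always give Lipschitz stability, while in every larger Gevrey class even uniqueness can fail.

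### 1.3 Methods and credit

Theorem 1 combines the multiplier method [M], a compactness–uniqueness argument as in [Y], and a reduction to a wave equation, to which we apply the method of [BK, IY1].

The reduction of parabolic inverse problems to hyperbolic ones is used in [K, IY4]. Kernels that vanish at both ends of the time interval were used by Ervedoza and Zuazua [EZ] to pass from heat to wave equations, and in [IY2] to pass from Schrödinger to elliptic equations. Such kernels do not see the initial state. Here we concentrate them at $t=0$, and (G) or (S) is what gives a limit.

The proof of Theorem 3 uses a transformation kernel of Gelfand–Levitan type [GL].

## 2. The estimate up to a compact term

In Sections 2–4, unlabelled norms and inner products are those of $L^2$.

### 2.1 Standard facts

With the Dirichlet condition, $-(\nabla+iA)^2$ is self-adjoint, with domain $H^2\cap H^1_0$ and form domain $H_0^1$. Hence $e^{-itH}$ is a group on $L^2$ and on $H^1_0$, bounded for $|t|\le T$ uniformly over admissible pairs. Zero data and a source in $C^1([0,T];L^2)$ give a solution in $C([0,T];H^2\cap H_0^1)\cap C^1([0,T];L^2)$, with the corresponding bound.

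Subtract an extension of $g^k$, differentiate in time using (4), and apply elliptic regularity. This gives, with uniform bounds,
$$u^k\in\bigcap_{j=0}^NC^j([0,T];H^{2N-2j}(\Omega)). \tag{7}$$

We also use two standard facts about the Dirichlet problem for $\partial_\sigma^2+H$ on $\Omega\times[-S,S]$. In both, the solution depends continuously on the data.

* **(W1)** Initial data in $(H^2\cap H^1_0)\times H_0^1$, zero boundary data and a source in $C^1([-S,S];L^2)$ give a solution in $\bigcap_{j\le2}C^j([-S,S];H^{2-j})$.
* **(W2)** Let the source be zero, let the initial data be $(w_0,0)$ with $w_0\in H^{2N}$, and let the boundary datum $G\in C^\infty([-S,S];H^{2N}(\partial\Omega))$ be even. If $\partial_\sigma^{2j}G(0)=(-H)^jw_0|_{\partial\Omega}$ for $j<N$, then the solution lies in $\bigcap_{j\le2N}C^j([-S,S];H^{2N-j})$.

Finally, for an integer $r>n/2$, functions in $H^r$ are multipliers of $L^2$, $H^1$ and $H^1_0$. By the choice of $N$, every $\mathcal E$-valued $f$ therefore satisfies
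$$\|B_fu\|_{H^j}\le C\|f\|_{H^j}\|u\|_{H^{2N-2}},\qquad j=0,1, \tag{8}$$
and $B_fu\in H^1_0$ if $f\in H_0^1$.

### 2.2 A multiplier estimate

For real $\beta\in C^4(\overline\Omega)$, let $X_\beta=\nabla\beta\cdot\nabla+\frac12\Delta\beta$. This operator is skew-symmetric on $H^1_0$. For $v\in H^2\cap H^1_0$, Rellich's identity reads
$$\operatorname{Re}(\Delta v,X_\beta v)=\frac12\int_{\partial\Omega}\partial_\nu\beta\,|\partial_\nu v|^2-\int_\Omega D^2\beta(\nabla v,\nabla\bar v)+\frac14\int_\Omega\Delta^2\beta\,|v|^2. \tag{9}$$

**Lemma 4.** *Assume (5). The $\mathcal E$-valued difference $f$ of two admissible pairs belongs to $H_0^1$ and satisfies*
$$\mathcal D\le C\|f\|_{H^1},\qquad \|f\|_{H^1}\le C(\mathcal D+\|f\|).$$

*Proof.* By (4) with $j=1$, we have $B_fu_0^k=0$ on $\partial\Omega$. By (5), $f=0$ there.

The function $v=v^k=\partial_t(u_1^k-u_2^k)$ has zero Dirichlet data and solves
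$$i\partial_tv+\Delta v+2iA_1\cdot\nabla v-V_1v=B_f\partial_tu_2^k,\qquad v(0)=-iB_fu_0^k. \tag{10}$$
By (7), (8) and Duhamel's formula,
$$\|v(t)\|_{H^j}+\|B_f\partial_tu^k_2(t)\|_{H^j}\le C\|f\|_{H^j},\qquad j=0,1. \tag{11}$$

Take the real part of the inner product of (10) with $X_\beta v$. By skew-symmetry, the first term gives $\frac12\frac d{dt}\operatorname{Re}(iv,X_\beta v)$. The top-order part of the magnetic term is
$$-2\sum_{j,l}\int_\Omega A_{1,j}\,\partial_l\beta\,\operatorname{Im}(\partial_jv\,\partial_l\bar v).$$
Since $2i\operatorname{Im}(\partial_jv\,\partial_l\bar v)=\partial_l(\bar v\partial_jv)-\partial_j(\bar v\partial_lv)$, one integration by parts bounds it by $C\|v\|\|\nabla v\|$. Integrating in time and using (9) and (11), we get
$$\Big|\int_0^T\!\!\int_\Omega D^2\beta(\nabla v,\nabla\bar v)-\frac12\int_0^T\!\!\int_{\partial\Omega}\partial_\nu\beta\,|\partial_\nu v|^2\Big|\le C\|f\|\,\|f\|_{H^1}.$$
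Choosing $\beta$ with $\partial_\nu\beta=1$ proves the first inequality. Choosing $\beta=d$ gives
$$\sum_k\int_0^T\|\nabla v^k\|^2dt\le C\mathcal D^2+C\|f\|\,\|f\|_{H^1}. \tag{12}$$

Now apply (5) to $f(x)$ and to $\partial_jf(x)\in\mathcal E$, and then use Duhamel's formula in $H^1_0$. This gives
$$\|f\|_{H^1}\le C\sum_k\|v^k(0)\|_{H^1}\le C\sum_k\|\nabla v^k(t)\|+Ct\|f\|_{H^1}.$$
For $t$ in a fixed short interval the last term is absorbed. Square, integrate over that interval and use (12). The second inequality follows. ∎

## 3. Uniqueness for the linear problem

**Proposition 5.** *Assume (5). Let $H_1,H_2$ come from admissible pairs, and let $u^k$ solve (1) for $H_2$. Let $f\in H^1_0(\Omega;\mathcal E)$ be arbitrary, and assume that (G) holds or that $f$ has compact support in $\Omega$. Let $y^k$ solve*
$$(i\partial_t-H_1)y^k=B_fu^k,\qquad y^k|_{\partial\Omega}=0,\qquad y^k(0)=0 .$$
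*If $\partial_\nu y^k=0$ on $\Sigma_0$ for every $k$, then $f=0$.*

*Proof.* Under (G) we may assume $T=T_0$. We omit the index $k$ when possible. By (7) and (8), $y\in C([0,T];H^2\cap H^1_0)\cap C^1([0,T];L^2)$. Put $\Omega^r=\{x\in\Omega:d(x)>r\}$.

**Step 1: a transform in time.** For $\theta\in C_c^\infty(0,T)$ of class $G^{3/2}$, set
$$\Theta(\sigma,t)=\sum_{j\ge0}\frac{\sigma^{2j}}{(2j)!}(i\partial_t)^j\theta(t).$$
This function is even and entire in $\sigma$, and it is smooth and compactly supported in $t$. It satisfies $\partial_\sigma^2\Theta=i\partial_t\Theta$ and $\Theta(0,\cdot)=\theta$. Put
$$W_\theta(\sigma)=\int_0^T\Theta(\sigma,t)u(t)\,dt,\qquad Y_\theta(\sigma)=\int_0^T\Theta(\sigma,t)y(t)\,dt .$$
Integration by parts gives, for all $\sigma\in\mathbb C$,
$$(\partial_\sigma^2+H_2)W_\theta=0,\qquad(\partial_\sigma^2+H_1)Y_\theta=-B_fW_\theta. \tag{13}$$

**Step 2: if $f=0$ on $\Omega^r$, then $y=0$ on $\Omega^r\times[0,T]$.** Let $\mathcal O$ be a component of $\Omega^r$, and let $x_*$ maximize $d$ on $\overline{\mathcal O}$. Since $d(x_*)>r$ and $d$ has no critical point, $x_*$ lies on $\partial\Omega$, and $\mathcal O$ coincides with $\Omega$ near $x_*$. Therefore $\nabla d(x_*)$ is a positive multiple of $\nu$. So $\partial\mathcal O$ contains a relatively open piece of $\Gamma_0$.

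By (13), $\widetilde Y(x,\sigma)=Y_\theta(i\sigma)(x)$ satisfies
$$|\Delta_{x,\sigma}\widetilde Y|\le C(|\widetilde Y|+|\nabla\widetilde Y|)\quad\text{in }\mathcal O\times\mathbb R .$$
Its Cauchy data vanish on that piece of $\Gamma_0$, so we may extend it by zero across the piece. An $H^2_{\rm loc}$ solution of this inequality on a connected open set vanishes if it vanishes on a nonempty open subset [A]. Hence $\int\theta y\,dt=0$ on $\mathcal O$. The allowed functions $\theta$ include approximate identities, so $y=0$ on $\mathcal O\times[0,T]$. This step follows [IY2].

**Step 3: passage to $t=0$.** Choose a small $S>0$ with $S\le\min|\nabla d|$. Under (G), put
$$G(\sigma;t)=\sum_{j\ge0}\frac{\sigma^{2j}}{(2j)!}(-i\partial_t)^jg(t).$$
If $S$ is small, the series converges for $|\sigma|\le2S$, uniformly in $t\in[0,T]$. If instead $f$ has compact support, keep only the terms $j<N$, and require $S<\operatorname{dist}(\operatorname{supp}f,\partial\Omega)$.

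For each $t\in[0,T]$, solve the following problems for $|\sigma|\le S$:
$$\begin{aligned}
(\partial_\sigma^2+H_2)W&=0,& W|_{\partial\Omega}&=G(\cdot\,;t),&(W,\partial_\sigma W)|_{\sigma=0}&=(u(t),0),\\
(\partial_\sigma^2+H_1)Y&=-B_fW,& Y|_{\partial\Omega}&=0,&(Y,\partial_\sigma Y)|_{\sigma=0}&=(y(t),0).
\end{aligned}$$
Since $H_2^ju=(i\partial_t)^ju$, the compatibility conditions in (W2) hold. By (7), (8), (W2) and (W1), the functions
$$W(\cdot\,;t)\in C^2([-S,S];H^{2N-2}),\qquad Y(\cdot\,;t)\in C([-S,S];H^2)$$
depend continuously on $t\in[0,T]$.

The functions $\int\theta(t)W(\sigma;t)\,dt$ and $W_\theta(\sigma)$ solve the same wave equation with the same initial data. Under (G), termwise integration by parts shows that their boundary data also agree, so they are equal. In the compactly supported case they agree near $\operatorname{supp}f$, by finite speed of propagation. In both cases they have the same image under $B_f$. Uniqueness for the second problem now gives
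$$\int_0^T\theta(t)Y(\sigma;t)\,dt=Y_\theta(\sigma),\qquad|\sigma|\le S. \tag{14}$$

For every $\theta$, the right side of (14) has zero normal derivative on $\Gamma_0$. By Step 2, it also vanishes on $\Omega^r$ whenever $f$ does. Let $\theta\ge0$ have integral one and concentrate at $0^+$. By continuity in $t$, $Y(\sigma;0)$ has the same two properties.

Put $Z=\partial_\sigma Y(\cdot\,;0)$. Since $y(0)=0$,
$$(\partial_\sigma^2+H_1)Z=-B_f\partial_\sigma W(\cdot\,;0),\qquad Z(0)=0,\qquad\partial_\sigma Z(0)=-B_fu_0\in H_0^1. \tag{15}$$
By (W1), $Z\in\bigcap_{j\le2}C^j([-S,S];H^{2-j})$. We have $Z=0$ on $\partial\Omega$ and $\partial_\nu Z=0$ on $\Gamma_0$. Also, $Z$ vanishes on $\Omega^r$ whenever $f$ does. By Sobolev embedding, the source in (15) is bounded pointwise by $C|f|$.

**Step 4: a Carleman estimate.** Let $\chi\in C_c^\infty(-S,S)$ equal $1$ on $[-S/2,S/2]$. For large $\tau$, put
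$$z=\chi Z,\qquad\varphi=d(x)-\sigma^2/2,\qquad w=e^{\tau\varphi}z,$$
$$P_1w=\Delta w-w_{\sigma\sigma}+\tau^2(|\nabla d|^2-\sigma^2)w,\qquad P_2w=-2\tau X_dw-2\tau\big(\sigma\partial_\sigma+\tfrac12\big)w+3\tau w .$$
Then $P_1w+P_2w=e^{\tau\varphi}(\Delta-\partial_\sigma^2)z+3\tau w$. Using (9) and integrating by parts on $\Omega\times(-S,S)$, we find
$$\begin{aligned}
\operatorname{Re}(P_1w,P_2w)={}&\tau\iint\big(2D^2d(\nabla w,\nabla\bar w)-3|\nabla w|^2+|w_\sigma|^2\big)-\tau\int_{-S}^S\!\int_{\partial\Omega}\partial_\nu d\,|\partial_\nu w|^2\\
&+\iint\Big(\tau^3\big(2D^2d(\nabla d,\nabla d)+3|\nabla d|^2-5\sigma^2\big)-\frac\tau2\Delta^2d\Big)|w|^2 .
\end{aligned}$$
The boundary contribution is nonnegative, because $\partial_\nu w=0$ where $\partial_\nu d>0$. Since $D^2d\ge2I$ and $|\sigma|\le|\nabla d|$, the whole expression is at least $\tau\|\nabla_{x,\sigma}w\|^2+c\tau^3\|w\|^2$.

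The term $3\tau w$ and the weighted lower-order terms of $H_1$ are $O(|\nabla w|+\tau|w|)$, so they can be absorbed. Thus
$$\|P_1w\|^2+\tau\|w_\sigma\|^2\le C\|e^{\tau\varphi}(\partial_\sigma^2+H_1)z\|^2 .$$
Since $w(0)=0$, we also have
$$2\operatorname{Re}\int_0^S\!\!\int_\Omega P_1w\,\bar w_\sigma=\|w_\sigma(0)\|^2_{L^2(\Omega)}+2\tau^2\int_0^S\!\!\int_\Omega\sigma|w|^2 .$$
Here $w_\sigma(0)=-e^{\tau d}B_fu_0$. Combining the last two displays gives
$$\|e^{\tau d}B_fu_0\|^2_{L^2(\Omega)}\le C\tau^{-1/2}\|e^{\tau\varphi}(\partial_\sigma^2+H_1)z\|^2. \tag{16}$$

**Step 5: layer stripping.** Suppose that $f=0$ on $\Omega^r$. The commutator term $2\chi'Z_\sigma+\chi''Z$ is then supported where $d\le r$ and $|\sigma|\ge S/2$. On that set $\varphi\le r-S^2/8$. Sum (16) over $k$, and use (5), (15) and $\varphi\le d$. We obtain
$$\|e^{\tau d}f\|^2\le C\tau^{-1/2}\|e^{\tau d}f\|^2+Ce^{2\tau(r-S^2/8)} .$$
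Letting $\tau\to\infty$ shows that $f=0$ on $\Omega^{r-S^2/8}$. Start from $r=\max d$, for which $\Omega^r$ is empty. After finitely many steps we get $f=0$. ∎

## 4. Proofs of Theorem 1 and Proposition 2

*Proof of Theorem 1.* By Lemma 4 it suffices to prove $\|f\|\le C\mathcal D$. Suppose this fails. Then there are admissible operators $H_{1,l},H_{2,l}$ whose differences $f_l$ satisfy
$$\varepsilon_l:=\|f_l\|>0,\qquad\mathcal D_l/\varepsilon_l\to0 .$$
By Lemma 4, $f_l/\varepsilon_l$ is bounded in $H^1_0$. After passing to a subsequence, the following hold.

* The functions $f_l/\varepsilon_l$ converge in $L^2$ to some $f\in H^1_0(\Omega;\mathcal E)$ with $\|f\|=1$. Under (S), $f$ is supported in $\Omega_0$.
* The pairs $(A_{j,l},\rho_{j,l})$ converge in $C^{2N-2}\times C^{2N-3}$. The norm bound and (4) pass to the limit, so the limit operators $H_1,H_2$ are admissible.
* By (7) and the Arzelà–Ascoli theorem, $u_{2,l}^k$ converges in $C([0,T];H^{2N-2})$. The limit is the solution $u^k$ for $H_2$.

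The functions $y_l^k=(u^k_{1,l}-u^k_{2,l})/\varepsilon_l$ have zero initial and Dirichlet data, and solve
$$(i\partial_t-H_{1,l})y^k_l=B_{f_l/\varepsilon_l}u^k_{2,l}.$$
The sources are bounded in $C^1([0,T];L^2)$ and converge to $B_fu^k$ in $C([0,T];L^2)$. Hence $y^k_l$ converges weakly in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$ to the function $y^k$ of Proposition 5.

Finally, $\|\partial_\nu y_l^k\|_{L^2(\Sigma_0)}\le T\mathcal D_l/\varepsilon_l\to0$, so $\partial_\nu y^k=0$ on $\Sigma_0$. Proposition 5 gives $f=0$, a contradiction. ∎

*Proof of Proposition 2.* Since $2m<n+2$, the real-linear map
$$\mathbb R^n\times\mathbb C\ni(a,b)\longmapsto\big(-2ia\cdot\nabla u_0^k(x)+bu_0^k(x)\big)_k\in\mathbb C^m$$
has a nontrivial kernel at every $x$. Its rank is constant on some ball. Hence there is a nonzero $f_*\in C_c^\infty(\Omega;\mathbb R^n\times\mathbb C)$ with $B_{f_*}u_0^k=0$ for all $k$.

Let $H_2$ come from an admissible pair of norm less than $M$. Put $f_l=e^{-l}\cos(lx_1)f_*$ and $H_{1,l}=H_2+B_{f_l}$. This operator is admissible for large $l$.

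In (10) the initial value is now zero. The sources $e^lB_{f_l}\partial_tu_2^k$ are bounded in $C^1([0,T];L^2)$, because $N\ge3$, and they tend weakly to zero. So $e^lv^k_l$ is bounded in $C([0,T];H^2)\cap C^1([0,T];L^2)$ and tends weakly to zero. By compactness it tends to zero in $C([0,T];H^{7/4})$. Therefore $\mathcal D_l=o(e^{-l})$, even on the whole boundary.

On the other hand, the left side of the proposed estimate is at least $c\|f_l\|\ge c'e^{-l}$. ∎

## 5. Proof of Theorem 3

The notation of this section is independent of Sections 2–4. A function is *flat* at a point if it vanishes there to infinite order.

Fix an integer $\gamma\ge1$ with $2(1+1/\gamma)\le s$. Put $\alpha=\gamma/(\gamma+1)$, so that $2/\alpha\le s$. Fix also $\alpha'\in(\alpha,1)$.

**Proposition 6.** *There are $\ell>0$ and functions $q,\eta\in C^\infty([0,\ell];\mathbb C)$, flat at both endpoints, with $q\not\equiv0$ and $|\eta|\le\frac12$, for which the equations*
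$$i\partial_tu_1+\partial_x^2u_1=qu_1,\qquad i\partial_tu_2+\partial_x^2u_2=0,\qquad u_1|_{t=0}=u_2|_{t=0}=1+\eta$$
*have smooth solutions on $[0,\ell]\times[0,\infty)$ with the following properties. Their values agree at $x=0$ and at $x=\ell$, and these values are of class $G^{2/\alpha}$ on bounded time intervals. Moreover, $\partial_xu_1=\partial_xu_2$ at $x=0$.*

This implies Theorem 3. Rescale $x$ and $t$ so that $\ell=1$, and put $q_1=q$, $q_2=0$. With $r=|x|$, the functions $r^{-(n-1)/2}u_j(2-r,t)$ solve (1) for
$$\rho_j=q_j(2-r)-\frac{(n-1)(n-3)}{4r^2},$$
and they have all the required properties.

The construction is guided by the following idea. For $t>0$, the Laplace transform in time only involves exponentials $e^{-zx}$ with $z$ in one quadrant. We build $q$ from a rapidly oscillating profile $\phi$, whose transform is very small in that quadrant, and a much smaller profile $h$, whose transform is larger there. We choose $\eta$ so that the discrepancy caused by the initial state involves essentially only $\phi$. A boundary wave reflected by $h$ can then cancel it.

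### 5.1 Two profiles

Let $h\in L^1(0,\infty)$ be the one-sided stable density [F, §XIII.6], so that
$$\int_0^\infty h(x)e^{-zx}dx=e^{-z^\alpha},\qquad\operatorname{Re}z\ge0 .$$
Fix $\vartheta\in(\frac\pi2,\frac\pi{2\alpha})$. Laplace inversion and a deformation of the contour give
$$h(x)=\frac1{2\pi i}\int e^{zx-z^\alpha}dz,$$
where the contour consists of the rays $z=z_0+te^{\pm i\vartheta}$, $t\ge0$, and $z_0>0$ is arbitrary. This formula extends $h$ holomorphically to $|\arg x|<\vartheta-\pi/2$.

On the contour, $\operatorname{Re}(zx)\le z_0|x|$ and $\operatorname{Re}z^\alpha\ge c(z_0^\alpha+t^\alpha)$. Take $z_0$ to be a small multiple of $|x|^{-\gamma-1}$. We obtain $\kappa>0$ such that, in this sector,
$$|h|+|h'|\le C\omega^2,\qquad\text{where }\ \omega(x):=\exp(-\kappa|x|^{-\gamma}). \tag{17}$$

For $\mu>0$, put
$$\phi(x)=\exp\big(-(\kappa+i\mu)x^{-\gamma}\big),\qquad\hat\phi(z)=\int_0^\infty\phi(x)e^{-zx}dx .$$
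Since $\phi'\in L^1(0,\infty)$, one integration by parts shows that $\hat\phi$ extends continuously to $\{\operatorname{Re}z\ge0,\ |z|\ge1\}$. It also shows that truncating the integral at $a>0$ changes it by $O(e^{-a\operatorname{Re}z})$ on this set.

If $\operatorname{Im}z\le0$, rotate the path of integration to $\arg x=\pi/(4\gamma)$. With constants independent of $\mu$, this gives
$$|\hat\phi(z)|\le\int_0^\infty e^{-c|z|r-c\mu r^{-\gamma}}dr\le Ce^{-c'\mu^{1-\alpha}|z|^\alpha}.$$
Fix $\mu$ with $c'\mu^{1-\alpha}\ge4$. If $\operatorname{Im}z\ge0$, rotate instead by a small negative angle, depending on $\mu$. For $\operatorname{Re}z\ge0$ and $|z|\ge1$ we thus have
$$|\hat\phi(z)|\le Ce^{-c|z|^\alpha},\qquad\text{and}\qquad|\hat\phi(z)|\le Ce^{-4|z|^\alpha}\ \text{ if }\operatorname{Im}z\le0. \tag{18}$$
Set $P=\phi+h$.

### 5.2 The local construction

**Lemma 7.** *For small $L>0$ there are continuous functions $\tilde q,\tilde\eta$ on $[0,L]$ and a kernel $K\in C^2(\{0\le x\le\sigma\le L\})$ with the following properties.*

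1. *The functions $\tilde q,\tilde\eta$ are analytic on $(0,L)$, of class $G^{1/\alpha}$ on $[0,L/2]$, and flat at $0$. Also $|\tilde\eta|\le\frac12$, and $\int_0^x\tilde q\neq0$ for $0<x\le L$.*
2. *The kernel satisfies*
$$K_{xx}-K_{\sigma\sigma}=\tilde q(x)K,\quad K(0,\sigma)=0,\quad K_x(0,\sigma)=P'(\sigma/2),\quad K(x,x)=-\tfrac12\int_0^x\tilde q .$$
3. *With $Jv(\sigma)=\int_0^\sigma v$ and $\mathcal Kv(\sigma)=\int_0^\sigma K(x,\sigma)v(x)\,dx$,*
$$J^2(\tilde q+\mathcal K\tilde q)-\mathcal K\tilde\eta=-2J\phi .$$

*Proof.* We work in the sector $\mathcal S=\{0<|\xi|\le L,\ |\arg\xi|\le\epsilon\}$. Choose first $\epsilon$ and then $L$ so small that (17) holds on $\mathcal S$, together with
$$\omega^{11/10}\le|\phi|\le\omega^{9/10},\qquad|P|+|P'|\le\omega^{4/5}.$$
Integrals and derivatives below are taken along rays from the origin. Constants are independent of small $L$.

*Construction of $\tilde q$ and $K$.* For $\xi\in\mathcal S$ and $\zeta=t\xi$ with $0\le t\le1$, consider the system
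$$\begin{aligned}
U(\xi,\zeta)&=P(\xi)-P(\zeta)+\int_\zeta^\xi\!\int_\zeta^a\tilde q(a-b)U(a,b)\,db\,da,\\
\tilde q(\xi)&=-2P'(\xi)-2\int_0^\xi\tilde q(\xi-b)U(\xi,b)\,db .
\end{aligned}$$
We seek $\tilde q(\xi)$ and $U(\xi,t\xi)$ continuous, holomorphic in $\xi$ inside $\mathcal S$, and bounded by $3\omega(\xi)^{4/5}$. The inhomogeneous terms are at most $2\omega(\xi)^{4/5}$. Since $\omega$ increases with $|\xi|$, the quadratic terms are at most $CL\,\omega(\xi)^{8/5}$, and their Lipschitz constant in the weighted supremum norm is $O(L)$. The contraction principle gives a solution.

Differentiating the first equation, we get
$$U_\xi=P'(\xi)+\int_\zeta^\xi\tilde q(\xi-b)U(\xi,b)\,db,\qquad U_\zeta=-P'(\zeta)-\int_\zeta^\xi\tilde q(a-\zeta)U(a,\zeta)\,da .$$
Hence $U_{\xi\zeta}=-\tilde q(\xi-\zeta)U$ and $U_\xi(\xi,0)=-\tilde q(\xi)/2$. After decreasing $L$ slightly, Cauchy's estimates show that $\tilde q$ is smooth on $[0,L]$. The formulas above then show that $U$ is $C^2$ for real arguments. Therefore
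$$K(x,\sigma)=U\Big(\frac{\sigma+x}2,\frac{\sigma-x}2\Big)$$
satisfies property 2.

Use (17) and $\omega(\sigma/2)\le\omega(\sigma)^2$. For $\sigma\in\mathcal S$ and $x\in[0,\sigma]$, they give
$$\Big|K-\phi\big(\tfrac{\sigma+x}2\big)\Big|+\Big|K_\sigma-\tfrac12\phi'\big(\tfrac{\sigma+x}2\big)\Big|+|\tilde q(\sigma)+2\phi'(\sigma)|\le C\omega(\sigma)^{8/5}. \tag{19}$$
In particular, $K(\sigma,\sigma)=\phi(\sigma)(1+O(\omega^{1/2}))\ne0$. Thus $\int_0^x\tilde q\neq0$.

*Construction of $\tilde\eta$.* Property 3 is the equation $\mathcal K\tilde\eta=R$, where
$$R=J^2(\tilde q+2\phi'+\mathcal K\tilde q),\qquad |R|+|R'|\le C\omega^{8/5}.$$
Let $\lambda(\sigma)=\phi'(\sigma)/\phi(\sigma)=\gamma(\kappa+i\mu)\sigma^{-\gamma-1}$. Applying $\partial_\sigma-\lambda/2$ to the equation leads to
$$K(\sigma,\sigma)\tilde\eta(\sigma)+\int_0^\sigma\Big(K_\sigma-\frac{\lambda(\sigma)}2K\Big)\tilde\eta(x)\,dx=R'-\frac\lambda2R. \tag{20}$$
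Put $\xi=(\sigma+x)/2$. By (19), the kernel in (20) equals
$$\tfrac12\big(\lambda(\xi)-\lambda(\sigma)\big)\phi(\xi)+O\big(|\sigma|^{-\gamma-1}\omega(\sigma)^{8/5}\big).$$
Moreover,
$$|\lambda(\xi)-\lambda(\sigma)|\le C|\sigma|^{-\gamma-2}|\sigma-x|,\qquad\Big|\frac{\phi(\xi)}{\phi(\sigma)}\Big|\le e^{-c|\sigma|^{-\gamma-1}|\sigma-x|}.$$
Consequently
$$\frac1{|K(\sigma,\sigma)|}\int_0^\sigma\Big|K_\sigma-\frac{\lambda(\sigma)}2K\Big|\,|dx|\le C|\sigma|^\gamma .$$
The right side of (20), divided by $K(\sigma,\sigma)$, is $O(\omega^{1/4})$. For small $L$, a Neumann series therefore gives a solution $\tilde\eta=O(\omega^{1/4})$ of (20), with $|\tilde\eta|\le\frac12$. The substitution $x=t\sigma$ shows that every term of the series is holomorphic inside $\mathcal S$.

On $(0,L]$, the function $F=\mathcal K\tilde\eta-R$ solves $F'=\lambda F/2$. So $|F|$ is a constant multiple of $|\phi|^{1/2}=\omega^{1/2}$. Since also $F=O(\omega^{4/5})$, we have $F=0$. This proves property 3.

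Finally, Cauchy's estimates on discs of radius $cx$ give, for $0<x\le L/2$,
$$|\tilde q^{(j)}(x)|+|\tilde\eta^{(j)}(x)|\le C^{j+1}j!\,x^{-j}e^{-cx^{-\gamma}}\le C_1^{j+1}(j!)^{1+1/\gamma}.$$
This completes the proof of property 1. ∎

### 5.3 Cutoffs and spectral estimates

Put $\ell=L/4$. Choose cutoffs $\chi_0,\chi,\chi_1:[0,\infty)\to[0,1]$ of class $G^{1/\alpha'}$ as follows.

* $\chi_0=1$ near $0$, and $\operatorname{supp}\chi_0\subset[0,\ell/2)$.
* $\chi=1$ on $[0,3\ell/4]$, $\operatorname{supp}\chi\subset[0,\ell)$, and $\int\chi\tilde q\ne0$. This is possible because $\int_0^\ell\tilde q\ne0$.
* $\chi_1=1$ on $[0,\ell]$, and $\operatorname{supp}\chi_1\subset[0,2\ell)$.

Define
$$q=\chi\tilde q,\qquad\eta=\chi\tilde\eta .$$

For a large $R_0$, let
$$\Pi=\{\operatorname{Re}z\ge0,\ |z|\ge R_0\},\qquad\Pi_-=\Pi\cap\{\operatorname{Im}z\le0\}.$$
We write $O^*(X)$ for a quantity bounded by $C|z|^CX$ on $\Pi$, uniformly in $x$. All functions of $z$ in this subsection are continuous on $\Pi$ and holomorphic inside it.

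We use two elementary estimates. First, if $Q$ is bounded and $w''=(z^2+Q)w+F$, then variation of constants and Gronwall's lemma give
$$|w(x)|+|w'(x)|=O^*\Big(e^{x\operatorname{Re}z}\big(|w(0)|+|w'(0)|+\sup|F|\big)\Big). \tag{21}$$

Second, let $Q$ and $F$ be of class $G^{1/\beta}$ on a compact interval, where $0<\beta<1$, and let $F$ be flat at both endpoints. If $w''=(z^2+Q)w$, then
$$\Big|\int Fw\Big|\le Ce^{-c|z|^\beta}\sup|w|. \tag{22}$$
Indeed, $\int Fw=z^{-2j}\int w\,(\partial_x^2-Q)^jF$. Leibniz's rule gives $|(\partial_x^2-Q)^jF|\le C^{j+1}((2j)!)^{1/\beta}$. Taking $j$ to be the integer part of a small multiple of $|z|^\beta$ proves (22).

The solution of $w''=(z^2+q)w$ that equals $e^{-zx}$ for $x\ge\ell$ has the form $e^{-zx}(1+O(|z|^{-1}))$, by its Volterra equation. Let $\psi$ be its multiple with $\psi(0)=1$. Then $\psi$ and $\psi'$ are $O^*(e^{-x\operatorname{Re}z})$. Define
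$$D=\psi'(0)+z,\qquad E=\int_0^\ell\big[(z^{-2}q-\eta)\psi+\eta e^{-zx}\big]dx .$$

**Lemma 8.** *There are functions $D_0,E_0$, continuous on $\Pi$ and holomorphic inside it, such that*
$$|D_0|\ge e^{-2|z|^\alpha},\qquad|E_0|\le Ce^{-4|z|^\alpha}\qquad\text{on }\Pi_-,$$
$$D-D_0=O^*(e^{-\ell\operatorname{Re}z}),\qquad|E-E_0|\le Ce^{-\ell\operatorname{Re}z-c|z|^\alpha}\qquad\text{on }\Pi .$$

*Proof.* Put
$$D_0=4z\big(e^{-(2z)^\alpha}+\hat\phi(2z)\big).$$
For large $R_0$, the lower bound on $\Pi_-$ follows from (18).

For a cutoff $\zeta$ and a function $w$, write
$$I[\zeta,w]=\int_0^L\zeta\,\big[(z^{-2}\tilde q-\tilde\eta)w+\tilde\eta e^{-zx}\big]dx .$$
Thus $E=I[\chi,\psi]$. Let
$$\Psi(x)=e^{-zx}+\int_x^LK(x,\sigma)e^{-z\sigma}d\sigma .$$
Then $\Psi(0)=1$, and $\Psi,\Psi'=O^*(e^{-x\operatorname{Re}z})$. Property 2 of Lemma 7 and integration by parts give
$$\Psi''-(z^2+\tilde q)\Psi=(zK+K_\sigma)(x,L)\,e^{-zL},$$
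$$\Psi'(0)+z=\int_0^LP'(\sigma/2)e^{-z\sigma}d\sigma=D_0+O^*(e^{-L\operatorname{Re}z}).$$
Fubini's theorem and property 3 give
$$I[1,\Psi]=\int_0^L\big[z^{-2}(\tilde q+\mathcal K\tilde q)-\mathcal K\tilde\eta\big]e^{-z\sigma}d\sigma=-\frac{2\hat\phi(z)}z+O^*(e^{-L\operatorname{Re}z}).$$

Let $\tilde\psi$ solve $\tilde\psi''=(z^2+\tilde q)\tilde\psi$ on $[0,2\ell]$, with the Cauchy data of $\Psi$ at $0$. By (21), $\tilde\psi-\Psi$ and its derivative are $O^*(e^{-2\ell\operatorname{Re}z})$. Hence $\tilde\psi,\tilde\psi'=O^*(e^{-x\operatorname{Re}z})$.

The Wronskian of $\psi$ and $\tilde\psi$ is constant on $[0,3\ell/4]$. Evaluating it at both endpoints gives
$$\psi'(0)-\tilde\psi'(0)=O^*\big(e^{-\frac32\ell\operatorname{Re}z}\big).$$
This proves the estimate for $D-D_0$. By (21), it also gives $\psi-\tilde\psi=O^*(e^{-\ell\operatorname{Re}z})$ on $[0,\ell/2]$.

Modulo $O^*(e^{-\ell\operatorname{Re}z})$ we therefore have
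$$I[\chi_0,\psi]\equiv I[\chi_0,\tilde\psi],\qquad I[\chi_1,\tilde\psi]\equiv I[\chi_1,\Psi]\equiv I[1,\Psi]\equiv-2\hat\phi(z)/z .$$
It follows that $E-E_0=O^*(e^{-\ell\operatorname{Re}z})$, where
$$E_0=-2\hat\phi(z)/z+I[\chi-\chi_0,\psi]-I[\chi_1-\chi_0,\tilde\psi].$$

The last two integrals are supported away from $0$. There the cutoffs and the functions $q,\tilde q,\tilde\eta$ are all of class $G^{1/\alpha'}$. By (22), these integrals are $O(e^{-c|z|^{\alpha'}})$. Since $\alpha'>\alpha$, (18) gives the required bound for $E_0$ on $\Pi_-$. It also gives $E_0=O(e^{-c|z|^\alpha})$ on $\Pi$. By (22) with $\beta=\alpha$, we have $E=O(e^{-c|z|^\alpha})$ on $\Pi$ as well.

For small $\delta>0$, the function $e^{\ell z+\delta z^\alpha}(E-E_0)$ is thus bounded on $\partial\Pi$, and it is $O(e^{C|z|^\alpha})$ in $\Pi$. Since $\alpha<1$, the Phragmén–Lindelöf principle shows that it is bounded in $\Pi$. The last estimate now follows from $\operatorname{Re}z^\alpha\ge\cos(\alpha\pi/2)|z|^\alpha$. ∎

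### 5.4 Proof of Proposition 6

Let $p$ be the Laplace variable dual to $t$, with $\operatorname{Re}p>R_0^2$. The principal root $z=\sqrt{-ip}$ is holomorphic in $p$ and lies in $\Pi_-$. With $q_1=q$ and $q_2=0$, the transformed equations are
$$\hat u_j''-(z^2+q_j)\hat u_j=i(1+\eta). \tag{23}$$

Let $y_0$ and $y_+$ solve $w''=(z^2+q)w$ with Cauchy data $(0,1)$ and $(1,z)$ at $0$, respectively. Both are $O^*(e^{x\operatorname{Re}z})$. The Volterra equation for $y_+$ gives
$$e^{-z\ell}y_+(\ell)-1=\frac1{2z}\int_0^\ell\big(1-e^{-2z(\ell-x)}\big)q(x)\big(1+O(|z|^{-1})\big)dx=\frac1{2z}\Big(\int_0^\ell q+O(|z|^{-1})\Big).$$
Since $\int q\ne0$, for large $R_0$ we get
$$|y_+(\ell)-e^{z\ell}|\ge c|z|^{-1}e^{\ell\operatorname{Re}z}. \tag{24}$$

Set
$$v_1(x)=i\int_0^\ell y_0(\min(x,x'))\,\psi(\max(x,x'))\,(z^{-2}q-\eta)(x')\,dx' .$$
Define $v_2$ by the same formula with $q$, $y_0$, $\psi$ replaced by $0$, $z^{-1}\sinh(zx)$, $e^{-zx}$. Since $1/p=-iz^{-2}$, the function $1/p+v_j$ solves (23). Moreover,
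$$v_j(0)=0,\qquad v_1'(0)-v_2'(0)=iE,\qquad v_j(\ell)=O(e^{-c|z|^\alpha}).$$
The last bound follows from (22), because $|\psi(\ell)|\sup|y_0|=O^*(1)$, and likewise for $j=2$.

Now consider the following solutions of (23):
$$\hat u_1=\frac1p+v_1+c_1\psi+c_2y_0+c_3y_+,\qquad\hat u_2=\frac1p+v_2+c_1e^{-zx}+c_3e^{zx}.$$
Their values at $0$ agree. Their derivatives at $0$ differ by $iE+c_1D+c_2$. This vanishes if we choose
$$c_1=-iE_0/D_0,\qquad c_2=-i(E-E_0)-c_1(D-D_0).$$
Their values at $\ell$ agree if we choose
$$c_3=-\frac{v_1(\ell)-v_2(\ell)+c_1(\psi(\ell)-e^{-z\ell})+c_2y_0(\ell)}{y_+(\ell)-e^{z\ell}} .$$
By Lemma 8 and (24), these coefficients are holomorphic in $p$ and satisfy
$$|c_1|\le Ce^{-2|z|^\alpha},\qquad|c_2|+|c_3|\le Ce^{-\ell\operatorname{Re}z-c|z|^\alpha}.$$
Hence the common values of $\hat u_1,\hat u_2$ at $x=0$ and $x=\ell$ have the form $1/p+O(e^{-c|p|^{\alpha/2}})$.

Fix $p_0>R_0^2$. For $x\in\{0,\ell\}$, define
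$$g_x(t)=1+\frac1{2\pi i}\int_{\operatorname{Re}p=p_0}e^{pt}\Big(\hat u_2(x,p)-\frac1p\Big)dp .$$
The decay just proved gives
$$|\partial_t^j(g_x-1)|\le C^{j+1}(j!)^{2/\alpha}e^{p_0t}.$$
Shifting the line of integration to the right shows that $g_x=1$ for $t\le0$. So $g_x-1$ is flat at $t=0$.

Let $u_j$ solve the Schrödinger equation on $(0,\ell)$ with potential $q_j$, initial state $1+\eta$ and Dirichlet data $g_0,g_\ell$. The functions $q,\eta$ are flat at both endpoints, so the compatibility conditions hold to every order. Hence $u_j$ is smooth on $[0,\ell]\times[0,\infty)$, and its $H^2(0,\ell)$ norm grows at most exponentially.

For large $\operatorname{Re}p$, the Laplace transform of $u_j$ solves (23) with the same Dirichlet values as $\hat u_j$. This two-point problem has a unique solution. Indeed, for a homogeneous solution $w$, the imaginary part of the energy identity gives $\operatorname{Re}p\,\|w\|^2\le\|q\|_\infty\|w\|^2$.

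The Laplace transform of $u_j$ is therefore $\hat u_j$. Since $\hat u_1'(0)=\hat u_2'(0)$, we conclude that $\partial_xu_1(0,t)=\partial_xu_2(0,t)$ for all $t\ge0$. This proves Proposition 6 and Theorem 3. ∎

## 6. Scope of the results

The constant in (6) is uniform over admissible pairs, but it comes from a compactness argument and is not explicit. Theorem 3 uses an observation set of exactly the type considered in Theorem 1 and in [HKSY]. It does not decide whether Neumann data on the whole boundary give uniqueness for every smooth $g$.
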